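\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}

\title{A Simpler Optimal Algorithm for Many Faces in Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang (SoCG 2026) showed that the faces of an arrangement of $n$ lines that contain at least one of $m$ given points can be computed deterministically in $O(m^{2/3}n^{2/3}+(m+n)\log n)$ time, and that this is optimal. We give a simpler proof. One lemma on merging separated envelopes yields an algorithm that loses only a logarithmic factor, and whose runs can be checked without that loss. On tiny subproblems we remove the factor by remembering earlier runs and checking the most likely one first. The proof does not use the $\Gamma$-algorithm framework, and no decision tree or high-dimensional arrangement is precomputed.
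\end{abstract}

\noindent{\em Keywords:} Many faces, line arrangements, cuttings, envelopes, certificates

\section{Introduction}

The input to the many-faces problem is a set $L$ of $n$ lines and a set $P$ of $m$ points in the plane. A face of the arrangement of $L$ is \emph{non-empty} if some point of $P$ lies in it. The task is to list every non-empty face once, as the sequence of its edges.

\paragraph{Previous work.}
The non-empty faces have $O(m^{2/3}n^{2/3}+n)$ edges in total~\cite{CEGSW}, and this is tight for $m=O(n^2)$~\cite{EW}. Edelsbrunner, Guibas, and Sharir~\cite{EGS} came within a factor $n^{\varepsilon}$ of this bound with a randomized algorithm. Agarwal~\cite{Aga} reduced the gap to a polylogarithmic factor deterministically. For $m=n$, Agarwal, Matou\v{s}ek, and Schwarzkopf~\cite{AMS} then obtained $O(n^{4/3}\log n)$ expected time, and Wang~\cite{Wang22} obtained $O(n^{4/3}\log^{2/3}n)$ deterministic time.

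Wang~\cite{Wang26} recently closed the gap with an optimal $O(m^{2/3}n^{2/3}+(m+n)\log n)$-time algorithm. His is the only proof of this bound that we know. It alternates a primal and a dual reduction until the subproblems are tiny, and solves these with a precomputed decision tree. The tree comes from the $\Gamma$-algorithm framework of Chan and Zheng~\cite{CZ}. To fit that framework, four procedures for merging convex hulls and one for point location are redesigned one by one. Among them is a new multiway search for common tangents.

\paragraph{Our result.}
We prove the same bound, deterministically and for all $m$ and $n$, by a shorter argument. It rests on two points.

First, it is enough to merge $O(1)$ separated envelopes at a time, following the tree of a hierarchical cutting. Both reductions then follow from the same merging lemma. For $m=n$ they give an algorithm with $O(n^{4/3})$ steps, each of which takes $O(\log n)$ time but can be \emph{checked} with $O(1)$ arithmetic operations. The record of a run is therefore a certificate of length $O(n^{4/3})$, and no procedure has to be redesigned.

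Second, tiny subproblems cut from a common small block are strongly correlated, so the sequence of their certificates takes few values. We store the sequences met so far in a trie and always try the heaviest branch first. Each wrong guess halves the number of remaining candidates.

Several ingredients are borrowed. The shape of the recursion is Matou\v{s}ek's~\cite{Mat}. The two reductions are simplified versions of Wang's~\cite{Wang22,Wang26}, and we use them for $m\ne n$ as he does. Charging wrong guesses to a shrinking set of sign patterns is due to Chan and Zheng~\cite{CZ}, following Fredman~\cite{Fre}. Chan, Cheng, and Zheng~\cite{CCZ} went on to guess the most popular answer to an entire subproblem and verify it, and theirs is the closest precedent for Section~\ref{sec:tiny}. They design a separate verification algorithm, and they take their guesses from a precomputed arrangement in high dimension. Our certificates come from the algorithm itself, and our guesses come from blocks that have already been solved. The guessing rule is a form of the halving algorithm from learning theory~\cite{Lit}, and we count the runs of a program as Goldberg and Jerrum~\cite{GJ} do.

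Besides balanced trees and the combinatorial bound of~\cite{CEGSW}, the upper bound uses two classical results: Chazelle's cuttings and Warren's bound on sign patterns. As in~\cite{Wang26}, the gain in running time appears only for extremely large inputs.

\paragraph{Related work.}
The version of the problem for line segments is studied in~\cite{EGS,Aga,AMS,Wang22}; we do not treat it. The $\Gamma$-algorithm framework has also been applied to deterministic distance selection~\cite{WangDS}.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and proves the merging lemma. Sections~\ref{sec:primal} and~\ref{sec:dual} give the two reductions. Section~\ref{sec:combine} combines them, removes the logarithmic factor, and ends with the main theorem and the lower bound.

\section{Preliminaries}\label{sec:pre}

As in~\cite{Wang26}, we assume that no line is vertical and that no point of $P$ is on a line of $L$. Parallel and concurrent lines are allowed. We work in the real RAM, where coordinates are accessed only through \emph{real operations}: $+,-,\times,\div$ and sign tests. Logarithms are to base $2$.

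\paragraph{Envelopes.}
We write $\U(A)$ for the upper envelope of a set $A$ of lines, viewed as a function of $x$. An envelope is stored as a balanced binary tree whose leaves name the lines of its edges from left to right. Each node points to its first and last leaf, so the vertex between its two subtrees can be computed in $O(1)$ time. No real numbers are stored. With path copying~\cite{DSST}, trees can be split and joined in logarithmic time, without real operations and without changing existing nodes. The envelope of lines sorted by slope can be built in linear time.

An \emph{$(m,n)$-instance} consists of at most $m$ points and at most $n$ lines, the lines sorted by slope. The bounds $m,n$ need not be integers. To \emph{solve} the instance is to compute, for each of its points $p$, a tree for the upper envelope of the lines below $p$. A \emph{reduction} first lists some subinstances, each formed by subsets of the points and lines, and later combines their solutions. Its cost covers both phases.

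\paragraph{Searches and steps.}
A \emph{search} is an $O(\log n)$-time subroutine that returns $O(1)$ indices, has no other effect, and comes with a \emph{check}. The check decides whether a proposed result is the one that the search would return. It takes $O(\log n)$ time but only $O(1)$ real operations. For example, finding the edge of an envelope immediately to the right (or left) of a given abscissa is a search: the check compares the abscissa with the two ends of the proposed edge.

A \emph{step} is a search, a split, a join, or a single machine instruction. Thus each step on an $(m,n)$-instance takes $O(\log n)$ time.

\paragraph{Cuttings.}
A line \emph{crosses} a region if it meets the interior. Given at most $n$ lines and $1\le r\le n$, Chazelle's deterministic algorithm~\cite{Cha} builds in $O(nr)$ time a \emph{hierarchical $(1/r)$-cutting}. This is a tree of $O(r^2)$ cells, of height $O(1+\log r)$, with the following properties.
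\begin{itemize}
\item Each cell is a closed, possibly unbounded triangle, and the root is the whole plane.
\item Each internal cell is tiled by its $O(1)$ children.
\item Each leaf is crossed by at most $n/r$ lines.
\item The lists of lines crossing the cells are computed too, and have total length $O(nr)$.
\end{itemize}
(If there are fewer than $r$ lines, use their number in place of $r$.) To \emph{locate} a point $(x,y)$ is to find the unique leaf whose interior contains $(x+\varepsilon,y+\varepsilon^2)$ for all small $\varepsilon>0$. This is a search: descend from the root, and check by testing the point against the proposed leaf alone.

\paragraph{Sign patterns.}
By Warren's theorem~\cite{War}, in the version that allows zeros (see~\cite{GJ}), $M$ real polynomials of degree at most $d$ in $\nu$ variables realize at most $(O(Md))^{\nu}$ sign vectors in $\{-,0,+\}^M$.

\paragraph{Merging envelopes.}
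Let $A$ and $B$ be sets of lines. A point $v$ \emph{separates $A$ from $B$} if the lines of $A$ pass through or above $v$ and those of $B$ pass through or below $v$. A slope $\gamma$ \emph{separates $A$ from $B$} if the slopes in $A$ are at least $\gamma$ and those in $B$ are at most $\gamma$. Two sets are \emph{separated} if we know a point or a slope that separates one from the other. The next lemma is a form of the simultaneous binary search of Overmars and van Leeuwen~\cite{OvL}.

\begin{lemma}\label{lem:cross}
Suppose that a given point or slope separates $A$ from $B$, both non-empty. Let $F$ be the upper or the lower envelope of $A$, and let $G=\U(B)$. Then $X=\{x: F(x)\ge G(x)\}$ is a closed interval, possibly empty or unbounded, and it can be found from the two trees in $O(1)$ steps.
\end{lemma}

\begin{proof}
If the separator is a slope $\gamma$, put $D=\R$, $f(x)=F(x)-\gamma x$, and $g(x)=G(x)-\gamma x$. If it is a point $(x_0,y_0)$, then $x_0\in X$; put
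\[
D=(-\infty,x_0),\qquad f(x)=\frac{F(x)-y_0}{x_0-x},\qquad g(x)=\frac{G(x)-y_0}{x_0-x}.
\]
In both cases $f$ is nondecreasing and $g$ is nonincreasing on $D$. Indeed, this holds for single lines, and maxima and minima preserve monotonicity. Also, $f\ge g$ exactly where $F\ge G$. So $X\cap D$ is closed upward in $D$. For a separating point, the side $x>x_0$ is the mirror image. Hence $X$ is an interval, and it is closed by continuity.

Comparing the first edges of $F$ and $G$, and then their last edges, tells us on which sides $X$ is unbounded. It also tells us whether $X$ is empty, which happens only if the separator is a slope and $X$ is not unbounded to the right. By symmetry, it remains to find a finite left endpoint $z$. We search for the edges of $F$ and $G$ immediately to the left of $z$; their lines meet at abscissa $z$.

Descend both trees, deciding at each node whether the abscissa of its vertex is less than $z$. For an abscissa outside $D$ the answer is no. Otherwise, let $x_F,x_G\in D$ be the two current abscissas.
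\begin{itemize}
\item If $f(x_F)<g(x_G)$, then $f<g$ at $\min\{x_F,x_G\}$, so this minimum is less than $z$.
\item If $f(x_F)\ge g(x_G)$, then $f\ge g$ at $\max\{x_F,x_G\}$, so this maximum is at least $z$.
\end{itemize}
Either way one descent advances. Once a descent has reached its edge $e$, we decide each further vertex of the other tree by comparing it with the $x$-range of $e$ and, if it lies in that range, with $e$ itself. The total time is $O(\log n)$.

For the check, two proposed edges are correct if and only if their lines meet at some abscissa $z'$, both edges cover an interval $(z'-\varepsilon,z')$, and the edge of $F$ is the lower one there. This takes $O(1)$ real operations.
\end{proof}

\begin{lemma}\label{lem:merge}
Given the upper envelopes of $O(1)$ disjoint, pairwise separated sets of lines, the upper envelope of their union can be computed in $O(1)$ steps.
\end{lemma}

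\begin{proof}
Discard empty sets and apply Lemma~\ref{lem:cross} to each pair. The endpoints found cut the $x$-axis into $O(1)$ open intervals. On each interval we know, for every pair, one envelope that is nowhere below the other, so we know a highest envelope. Unite adjacent intervals with the same winner. For each resulting interval, search for the winner's first and last edge over it and split off that part. Join the parts.
\end{proof}

We call an application of Lemma~\ref{lem:merge} a \emph{merge}. Note that subsets of separated sets are separated.

\section{The reduction in the primal plane}\label{sec:primal}

The first reduction partitions the points.

\begin{lemma}\label{lem:primal}
For $1\le r\le\min\{\sqrt m,n\}$, an $(m,n)$-instance reduces in $O(nr+m)$ steps to $O(r^2)$ subinstances, each an $(m/r^2,n/r)$-instance.
\end{lemma}

\begin{proof}
Build a hierarchical $(1/r)$-cutting for $L$ and locate the points of $P$. Clip all cells to a rectangle that has $P$ in its interior, and discard those left without interior. Each cell $\sigma$ is now a bounded convex polygon with $O(1)$ vertices.

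The \emph{class} of a line at $\sigma$ is the set of vertices of $\sigma$ strictly below it. There are $O(1)$ classes, and any two are separated by a vertex on which they differ. Let $B_\sigma$ be the set of lines of class $\emptyset$, that is, the lines lying weakly below $\sigma$. Let $L_\sigma$ be the set of lines crossing $\sigma$. It is disjoint from $B_\sigma$.

We compute the sorted list $L_\sigma$ and the envelope $\U(B_\sigma)$ from the top down. At the root, scan $L$. For a child $\tau$ of $\sigma$ we have
\[
L_\tau\subseteq L_\sigma,\qquad B_\tau=B_\sigma\cup(B_\tau\cap L_\sigma).
\]
One scan of $L_\sigma$ gives $L_\tau$, and gives $B_\tau\cap L_\sigma$ split by class at $\sigma$, all in sorted order. Build the envelopes of these classes in linear time and merge them with $\U(B_\sigma)$. Over all cells this takes $O(\sum_\sigma(|L_\sigma|+1))=O(nr)$ steps.

Divide the points of each leaf $\sigma$ into groups of $\lfloor m/r^2\rfloor$ points, the last one possibly smaller. There are $O(r^2)$ groups in all. Each group of $\sigma$ forms a subinstance with each class of $L_\sigma$. Listing the subinstances takes $O(m+nr)$ steps.

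The lines below a point $p$ of $\sigma$ are those of $B_\sigma$ together with the lines of $L_\sigma$ below $p$. So one merge of $\U(B_\sigma)$ with the answers for $p$ in its $O(1)$ subinstances gives the answer for $p$.
\end{proof}

\section{The reduction in the dual plane}\label{sec:dual}

The second reduction partitions the lines. Map a line $\ell: y=\alpha x+\beta$ to the point $\ell^*=(\alpha,-\beta)$, and a point $p=(u,v)$ to the line $p^*: y=ux-v$. Then $\ell$ is below $p$ if and only if $\ell^*$ is above $p^*$. Suppose that the dual points of two sets of lines lie in opposite closed halfplanes of a known line $h$. Then the sets are separated: by a slope if $h$ is vertical, and by the point dual to $h$ otherwise.

\begin{lemma}\label{lem:dual}
For $1\le r\le\min\{m,\sqrt n\}$, an $(m,n)$-instance reduces in $O(mr+n)$ steps to $O(r^2)$ subinstances, each an $(m/r,n/r^2)$-instance.
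\end{lemma}

\begin{proof}
Build a hierarchical $(1/r)$-cutting for the lines $p^*$, and locate the points $\ell^*$ in order of slope. For a cell $\sigma$, let $P_\sigma$ be the set of points whose duals cross $\sigma$. Let $L(\sigma)$ be the set of lines whose duals were located in a leaf of the subtree of $\sigma$. This set is listed, in sorted order, only when $\sigma$ is a leaf. Let $L(\sigma,p)$ be the set of lines of $L(\sigma)$ below $p$.

From the bottom up, we compute $\U(L(\sigma))$ and, for every $p\in P_\sigma$, the envelope $\U(L(\sigma,p))$. At the root this solves the instance.

If $\sigma$ is a leaf, build $\U(L(\sigma))$ in linear time. Cut $L(\sigma)$ into groups of $\lfloor n/r^2\rfloor$ consecutive lines, the last one possibly smaller. Each group forms a subinstance with $P_\sigma$, and there are $O(r^2)$ groups in all. To obtain $\U(L(\sigma,p))$, merge the answers for $p$ one group at a time. This is allowed because a slope separates each group from all earlier ones. The leaves take $O(n+r^2\cdot m/r)$ steps in total.

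If $\sigma$ is internal, its children are convex and have disjoint interiors. Any two of them lie on opposite sides of a line that can be found in $O(1)$ time. So the sets $L(\tau)$ of the children $\tau$ are pairwise separated, and one merge gives $\U(L(\sigma))$. For $p\in P_\sigma$, the set $L(\sigma,p)$ is the union over the children $\tau$ of
\[
\begin{cases}
L(\tau,p)&\text{if $p^*$ crosses $\tau$,}\\
L(\tau)&\text{if $\tau$ lies weakly above $p^*$,}\\
\emptyset&\text{if $\tau$ lies weakly below $p^*$.}
\end{cases}
\]
The envelopes of these sets are known, so one merge gives $\U(L(\sigma,p))$. The internal cells take $O(\sum_\sigma(|P_\sigma|+1))=O(mr)$ steps in total.
\end{proof}

\section{Combining the two reductions}\label{sec:combine}

We begin with equal numbers of points and lines.

\begin{corollary}\label{cor:red}
For $1\le t\le s$, an $(s,s)$-instance reduces in $O(s^{4/3}/t^{1/3})$ steps to $O((s/t)^{4/3})$ subinstances, each a $(t,t)$-instance.
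\end{corollary}

\begin{proof}
Let $r=(s/t)^{1/3}$. Apply Lemma~\ref{lem:primal}, and then apply Lemma~\ref{lem:dual} with the same $r$ to each resulting $(s/r^2,s/r)$-instance. The conditions on $r$ hold because $r^3\le s$. This takes $O(sr)+O(r^2)\cdot O(s/r)=O(sr)$ steps and leaves $O(r^4)$ subinstances with at most $s/r^3=t$ points and lines each.
\end{proof}

We use two values of $t$. With $t=\log^3s$ and $s$ large, the reduction takes $O(s^{4/3})$ \emph{time}. With $t=1$, each subinstance needs a single comparison, so we get a complete algorithm with $O(s^{4/3})$ \emph{steps}. We call it the \emph{basic algorithm}.

\subsection{Certificates}

Run the basic algorithm on a $(b,b)$-instance $I$, and after each search run its check on the result. Write down every real operation except those made inside the searches, together with the outcome of every sign test among them. The record is a straight-line program on the coordinates of $I$, which we call the \emph{certificate} $C(I)$. It has $O(b^{4/3})$ instructions, since each step contributes $O(1)$. It is computed in $b^{O(1)}$ time and has $b^{O(1)}$ bits.

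Let $J$ be an instance with the same numbers of points and lines as $I$. We say that $J$ \emph{passes} $C(I)$ if executing $C(I)$ on the coordinates of $J$ reproduces all the recorded signs. Testing this takes $O(b^{4/3})$ time; we stop at the first discrepancy.

\begin{lemma}\label{lem:cert}
$J$ passes $C(I)$ if and only if $C(J)=C(I)$. In that case the basic algorithm builds the same trees for $J$ as for $I$, when points and lines are named by their positions in the instance.
\end{lemma}

\begin{proof}
Clearly $J$ passes $C(J)$. Conversely, suppose that $J$ passes $C(I)$. We show by induction on the steps that the two runs agree outside the searches. Outside a search, the control flow, indices, and pointers depend on the coordinates only through sign tests. These tests are recorded, so they have the same outcomes in both runs. At a search, consider the result obtained for $I$. Its check makes the same tests on $J$ with the same outcomes, and so it accepts. Hence the search returns this result for $J$ too. The two runs therefore write the same record and build the same trees.
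\end{proof}

\subsection{Solving many tiny instances}\label{sec:tiny}

Let $k$ be sufficiently large and let $b=\log^3k$. Call a $(k,k)$-instance a \emph{block}. In $O(k^{4/3})$ time, Corollary~\ref{cor:red} reduces a block to $(b,b)$-instances $I_1,\dots,I_q$, its \emph{pieces}, where $q=O((k/b)^{4/3})$. The \emph{layout} of the block gives its numbers of points and lines and, for each piece, the positions in the block of the piece's points and lines. The \emph{trace} of the block is the sequence $(C(I_1),\dots,C(I_q))$.

A trace has about $k^{4/3}$ instructions, but it carries only about $k$ bits of information.

\begin{lemma}\label{lem:count}
The blocks with a given layout have at most $K=2^{k\cdot b^{O(1)}}$ distinct traces.
\end{lemma}

\begin{proof}
Computing a certificate takes at most $T=b^{O(1)}$ instructions. Unroll this computation, searches included, over all outcomes of its sign tests. The result is a ternary tree with at most $3^T$ tests. An arithmetic operation at most doubles degrees, so each tested value is a quotient of two polynomials of degree at most $2^T$ in the coordinates of the piece. The signs of all these polynomials determine the path taken, and hence the certificate.

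The layout fixes which of the at most $4k$ coordinates of the block belong to each piece. So the trace is determined by the signs of at most $2q\cdot3^T$ fixed polynomials of degree at most $2^T$ in at most $4k$ variables. Warren's theorem bounds the number of traces by $(O(q\cdot6^T))^{4k}$, and $\log q=O(b)$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Any $N$ blocks can be solved in $O(Nk^{4/3})+2^{k^{O(1)}}$ time in total.
\end{lemma}

\begin{proof}
We treat the blocks one after another, and it suffices to solve their pieces. For each layout we keep a trie of the traces met so far, initially empty. Each edge is labeled with a certificate and stores the trees that the basic algorithm built along with it. At each node, the \emph{favorite} edge is one that leads to a child with the most leaves below it. A layout is a string of $O(qb)$ numbers of size $O(k)$, so a further trie on the layouts lets us find the right trie for a block in $O(qb)$ time.

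To solve $I_1,\dots,I_q$, walk down from the root. At depth $j-1$, test whether $I_j$ passes the certificate on the favorite edge. If it does, follow that edge. Otherwise we have a \emph{miss}: compute $C(I_j)$ with the basic algorithm and follow the edge with that label. A miss takes $b^{O(1)}$ time if the labels at each node are indexed by their bits. By Lemma~\ref{lem:cert}, in both cases the edge followed has label $C(I_j)$, and its trees solve $I_j$.

If the required edge does not exist, the trace is new. We then solve all pieces with the basic algorithm, insert the trace, and recompute the favorites. There are $2^{k^{O(1)}}$ layouts with at most $K$ traces each, so all blocks with new traces together cost $2^{k^{O(1)}}$ time.

Consider any other block. Its $q$ tests take $O(qb^{4/3})=O(k^{4/3})$ time. At a miss we move to a child that is not the favorite, and such a child has at most half of the leaves of its parent. The trie has at most $K$ leaves, so there are at most $\log K$ misses. By Lemma~\ref{lem:count} they cost
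\[
k\cdot b^{O(1)}=k\log^{O(1)}k=O(k^{4/3}).
\]

Finally, the stored trees name lines by their positions in a piece, and we cannot afford to copy them. Instead, we refer to a stored node by a pair consisting of that node and a pointer to the piece's array of lines. Nodes are never modified, so such a pair can be used wherever a node can, with constant overhead. Handing over the solution of a piece thus takes $O(b)$ time.
\end{proof}

\subsection{The symmetric case}

\begin{theorem}\label{thm:sym}
An $(n,n)$-instance can be solved deterministically in $O(n^{4/3})$ time.
\end{theorem}

\begin{proof}
For bounded $n$, use the basic algorithm. Otherwise let $n_1=\log^3n$ and $k=\log^3n_1$. Apply Corollary~\ref{cor:red} with $t=n_1$, and apply it again to each subinstance with $t=k$. This takes $O(n^{4/3})+O((n/n_1)^{4/3})\cdot O(n_1^{4/3})=O(n^{4/3})$ time and leaves $N=O((n/k)^{4/3})$ blocks. Since $k=O((\log\log n)^3)$, we have $2^{k^{O(1)}}=O(n)$. So Lemma~\ref{lem:blocks} solves all blocks in $O(n^{4/3})$ time.
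\end{proof}

\subsection{The general case and the lower bound}

\begin{theorem}\label{thm:main}
For $m$ points and $n\ge2$ lines in the plane, the non-empty faces of the arrangement can be listed deterministically in $O(m^{2/3}n^{2/3}+(m+n)\log n)$ time.
\end{theorem}

\begin{proof}
Sort the lines by slope. We first solve the $(m,n)$-instance.
\begin{itemize}
\item If $m\ge n$, apply Lemma~\ref{lem:primal} with $r=\min\{m/n,n\}$. This takes $O(m)$ steps, and so $O(m\log n)$ time. If $m\le n^2$, it leaves $O(m^2/n^2)$ subinstances with at most $n^2/m$ points and lines each. Theorem~\ref{thm:sym} solves them in $O(m^{2/3}n^{2/3})$ time in total. If $m>n^2$, each subinstance has at most one line, and all are solved in $O(m)$ time.
\item If $m<n$, apply Lemma~\ref{lem:dual} with $r=\min\{n/m,m\}$. This takes $O(n)$ steps, and so $O(n\log n)$ time. If $n\le m^2$, it leaves $O(n^2/m^2)$ subinstances with at most $m^2/n$ points and lines each, again solved in $O(m^{2/3}n^{2/3})$ time. If $n>m^2$, each subinstance has at most one point, and linear scans solve all of them in $O(n)$ time.
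\end{itemize}

We now have, for each $p\in P$, the upper envelope $G_p$ of the lines below $p$. Repeating the computation after reflecting in the $x$-axis gives the lower envelope $F_p$ of the lines above $p$. The face containing $p$ is $\{(x,y):G_p(x)<y<F_p(x)\}$. The point $p$ separates the two sets of lines, so Lemma~\ref{lem:cross} gives the $x$-range of this face in $O(\log n)$ time. Four more searches give the first and last edges of its upper and lower boundaries. (If one of the sets is empty, the boundary of the face is the whole envelope of the other.)

The lines of the two first edges determine the face. If the upper one has the larger slope, the face begins where they cross; otherwise it lies between them at $x=-\infty$. We use this pair of lines as a key, with a blank for a missing boundary, and keep the $O(n^2)$ possible keys in a balanced search tree as they appear. When a key is new, we list its face by traversing the two envelope trees. This takes $O(\log n)$ time per point, plus time proportional to the total number of edges of the non-empty faces, which is $O(m^{2/3}n^{2/3}+n)$~\cite{CEGSW}.
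\end{proof}

We close with a short proof of the matching lower bound of~\cite{Wang26}.

\begin{theorem}\label{thm:lower}
For all $m\ge1$ and all sufficiently large $n$, listing the non-empty faces takes $\Omega(m^{2/3}n^{2/3}+(m+n)\log n)$ time in the algebraic decision tree model, counting the time to write the output.
\end{theorem}

\begin{proof}
For $m=O(n^2)$ the output can have size $\Omega(m^{2/3}n^{2/3})$~\cite{EW}, and for larger $m$ this term is $O(m)$.

For the term $n\log n$, take the tangents $y=2t_ix-t_i^2$ of the parabola $y=x^2$, and put all points above the parabola. The only non-empty face has an edge on every line, in the order of the $t_i$. So there are $n^{\Omega(n)}$ different outputs, and the tree has height $\Omega(n\log n)$.

For the term $m\log n$, fix the lines $y=1,\dots,y=n$ and let the points be $(0,y_1),\dots,(0,y_m)$. Call the strip $j<y<j+1$ even or odd according to $j$. Ben-Or~\cite{BO} showed that, for a bounded-degree tree of height $h$ on $\R^m$, the sets of inputs reaching the leaves have $2^{O(h+m)}$ connected components in total.

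For each of the $\lfloor(n-1)/2\rfloor^m$ assignments of the points to even strips, choose an input at which no nonzero polynomial of the tree vanishes. Its component is then open. Suppose that two chosen inputs shared a component. By connectedness, that component would contain an input with a point in an odd strip. Being open, it would also contain such an input with distinct points, none of them on a line. The output at that leaf would be wrong for this input. Hence $\lfloor(n-1)/2\rfloor^m\le2^{O(h+m)}$, which gives $h=\Omega(m\log n)$.
\end{proof}

\end{document}
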